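# Maximal operators on BMO: a classification of translation-invariant convex bases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dafni, Gibara and Yue proved that the maximal operator of a product of engulfing bases maps BMO to rectangular BLO, under auxiliary hypotheses. They asked which bases have a maximal operator that is bounded on their own BMO space. We answer this question for all translation-invariant bases of convex sets in $\mathbb R^n$. In the same class we replace engulfing by a necessary and sufficient condition in their product theorem. In particular, the strong maximal operator is unbounded on strong BMO. We also remove all the auxiliary hypotheses for arbitrary engulfing bases, and we strengthen a recent theorem of Dafni and Moonens to a sharp one.

## 1. Introduction

A *shape* is an open set of finite positive measure in $\mathbb R^n$. A *basis* $\mathcal S$ is a cover of $\mathbb R^n$ by shapes. Write $f_S$ or $\langle f\rangle_S$ for the mean of $f$ on $S$, and put
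$$M_{\mathcal S}f(x)=\sup_{x\in S\in\mathcal S}\langle|f|\rangle_S,\qquad \|f\|_{\mathrm{BMO}^p_{\mathcal S}}=\sup_{S\in\mathcal S}\langle|f-f_S|^p\rangle_S^{1/p}.$$
For $p=1$ we write $\mathrm{BMO}_{\mathcal S}$ and $\|f\|_{\mathcal S}$. When the supremum runs over all convex shapes we write $\|f\|_{\rm conv}$.

Let $\mathcal S=\mathcal S_1\times\dots\times\mathcal S_k$, where $\mathcal S_i$ is a basis in $\mathbb R^{n_i}$ and $\sum n_i=n$. For $K=\prod K_i\in\mathcal S$ put
$$L_KF(z)=\max_i\ \operatorname*{ess\,inf}_{y\in K_i}F(z_1,\dots,z_{i-1},y,z_{i+1},\dots,z_k),\qquad \|F\|_{\mathrm{BLO}_{\rm rec}}=\sup_{K\in\mathcal S}\langle F-L_KF\rangle_K .$$
We have $F\ge L_KF$ a.e. on $K$. For $k=1$ this class is $\mathrm{BLO}_{\mathcal S}$.

As usual, boundedness of a maximal operator on a BMO space means that the norm inequality holds for those $f$ whose maximal function is finite a.e.

### Previous results

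For cubes, Bennett, DeVore and Sharpley [2] proved boundedness on BMO, and Bennett [1] proved boundedness from BMO to BLO.

A basis is *engulfing* [3] if there are constants $c_d,c_e>1$ with two properties:

- Each member $S$ lies in a member $\widetilde S$ with $|\widetilde S|\le c_d|S|$.
- If a member $T$ meets $S$ and $T\not\subset\widetilde S$, then some member $\overline T\supset\widetilde S\cup T$ has $|\overline T|\le c_e|T|$.

For a product of $k\ge1$ engulfing bases, Dafni, Gibara and Yue [3, Theorems 3.2 and 6.1] proved
$$\|M_{\mathcal S}f\|_{\mathrm{BLO}_{\rm rec}}\le C\|f\|_{\mathrm{BMO}^p_{\mathcal S}}.$$
They assume that $p>1$, that $M_{\mathcal S}$ is bounded on $L^p$, and, if $k\ge2$, that each factor contains a differentiation basis. They ask for which bases $M_{\mathcal S}$ is bounded on $\mathrm{BMO}_{\mathcal S}$. They record this as unknown even for the basis $\mathcal R$ of axis-parallel rectangles, for which $\mathrm{BMO}_{\mathcal R}$ is *strong BMO*.

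Karagulyan [5] has since extended the BMO-to-BLO theorem to kernel maximal operators on doubling ball-bases. Shaabani [6] showed that $M_{\mathcal R}$ is unbounded on classical BMO, a strictly larger space than strong BMO.

Dafni and Moonens [4] studied the planar operators
$$M_\psi f(x)=\sup_{x\in R\in\mathcal R}\frac{\langle|f|\rangle_R}{\psi(\sigma(R))}.$$
Here $\sigma(R)\ge1$ is the ratio of the sides of $R$, and $\psi$ is nondecreasing with $\psi(1)=1$. Dividing mean oscillations by $\varphi(\sigma(R))$ similarly defines spaces $\mathrm{BMO}_\varphi\supset\mathrm{BMO}_{\mathcal R}$. Their Theorem 1.4 states that $M_\psi$ is unbounded from $\mathrm{BMO}_\varphi$ to BMO if $\psi(t)=o(\log\log t)$ and $\varphi$ is concave and sublinear with $\varphi(t)\gtrsim1+\sqrt{\log t}$. This excludes strong BMO, which is the case $\varphi\equiv1$.

### New results

A *convex basis* will mean a translation-invariant basis of convex shapes. For a convex shape $K$, let $\Delta K=K-K$ and let
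$$w_K(\xi)=\sup_{x,y\in K}\xi\cdot(x-y)$$
be its width function. This is a norm, and $w_{K+T}=w_K+w_T$. For $A\ge1$ write $K\preceq_AT$ if $w_K\le Aw_T$, or equivalently $\Delta K\subset A\,\Delta T$. Write $K\sim_AT$ if also $T\preceq_AK$.

We use two conditions on a convex basis $\mathcal S$.

**(F) Finitely many sums.** There are $A,m$ such that, for each $K\in\mathcal S$, there are convex shapes $E_1,\dots,E_m$ with this property: every $T\in\mathcal S$ satisfies either $K\preceq_AT$ or $K+T\sim_AE_j$ for some $j$.

**(J) Joins.** There is $A$ such that, for all $K,T\in\mathcal S$, some $U\in\mathcal S$ satisfies $U\sim_AK+T$.

Call $\mathcal S$ *single-scale* if, for some $A$, we have $K\sim_AT$ for all $K,T\in\mathcal S$. Such a basis satisfies (F) and (J).

**Theorem A.** *For a convex basis $\mathcal S$, the operator $M_{\mathcal S}$ is bounded on $\mathrm{BMO}_{\mathcal S}$ if and only if (F) holds. If (F) fails, there is a continuous $f\ge0$ with $\|f\|_{\rm conv}<\infty$ such that $M_{\mathcal S}f$ is finite everywhere but is not in $\mathrm{BMO}_{\mathcal S}$.*

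**Theorem B.** *Let $\mathcal S$ be a product of $k\ge1$ convex bases. Then $M_{\mathcal S}$ is bounded from $\mathrm{BMO}_{\mathcal S}$ to $\mathrm{BLO}_{\rm rec}$ if and only if at least one of the following holds:*

1. *some factor is single-scale;*
2. *every factor satisfies (F), and at least one factor satisfies (J).*

*In particular, for one convex basis, $M_{\mathcal S}:\mathrm{BMO}_{\mathcal S}\to\mathrm{BLO}_{\mathcal S}$ is bounded if and only if (F) and (J) hold.*

A convex basis has *bounded eccentricity* if, for some $A$, each of its members is $\sim_A$ to a Euclidean ball.

**Corollary C.** *For a dilation-invariant convex basis, $M_{\mathcal S}$ is bounded on $\mathrm{BMO}_{\mathcal S}$ if and only if $\mathcal S$ has bounded eccentricity. Thus the strong maximal operator is unbounded on strong BMO for every $n\ge2$. For a product of dilation-invariant convex bases, $M_{\mathcal S}:\mathrm{BMO}_{\mathcal S}\to\mathrm{BLO}_{\rm rec}$ is bounded if and only if every factor has bounded eccentricity.*

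Without convexity and translation invariance we do not obtain a classification. In that generality we remove all the auxiliary hypotheses of [3] and include $p=1$.

**Theorem D.** *Let $\mathcal S$ be any product of $k\ge1$ engulfing bases, let $f\in\mathrm{BMO}_{\mathcal S}$, and let $F=M_{\mathcal S}f$. For $S\in\mathcal S$, $\widetilde S=\prod\widetilde S_i$ and $t>0$,*
$$|\{z\in S:F>L_SF+C\|f\|_{\mathcal S}+t\}|\le C\,|\{z\in\widetilde S:|f-f_{\widetilde S}|>t\}|.$$
*Hence, if $F$ is finite a.e., then $\langle(F-L_SF)^p\rangle_S^{1/p}\le C\|f\|_{\mathrm{BMO}^p_{\mathcal S}}$ for all $1\le p<\infty$. The constants depend only on $k$ and the engulfing constants.*

The last theorem removes every restriction on $\varphi$ from [4, Theorem 1.4] and gives a converse for strong BMO.

**Theorem E.** *The operator $M_\psi$ is bounded from $\mathrm{BMO}_{\mathcal R}(\mathbb R^2)$ to classical BMO if and only if $\liminf_{t\to\infty}\psi(t)/\log\log t>0$. In that case it is bounded into classical BLO.*

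Below, $C$ depends only on the dimension and on the constants in the relevant hypotheses.

## 2. Preliminaries

By John's theorem, each convex shape satisfies $c+\mathcal E\subset K\subset c+n\mathcal E$ for some point $c$ and centred ellipsoid $\mathcal E$. Hence $|K|\le|\Delta K|\le(2n)^n|K|$, and $K\preceq_AT$ implies $|K|\le(2nA)^n|T|$. The relations $\preceq_A$ are preserved by invertible linear maps. Between product shapes, they hold exactly when they hold in each factor.

By Lindelöf's theorem, a supremum of functions $a_T\chi_T$, with $a_T\ge0$ and $T$ open, equals the supremum over a countable subfamily. So it suffices to prove integral and weak-type bounds uniformly for finite subfamilies.

If every $M_{\mathcal S_i}$ is of weak type $(1,1)$, then $M_{\mathcal S_1\times\dots\times\mathcal S_k}$ is bounded on $L^2$, by interpolation and iteration.

For locally integrable $f$ and a convex shape $K$, put
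$$\Omega_f(K)=\sup_{v\in\mathbb R^n}\frac1{|K|^2}\int_{K+v}\int_{K+v}|f(x)-f(y)|\,dx\,dy .$$
Then $\langle|f-f_K|\rangle_K\le\Omega_f(K)$. If $K$ belongs to a convex basis $\mathcal S$, then $\Omega_f(K)\le2\|f\|_{\mathcal S}$.

**Lemma 1.** *Let $K,T$ be convex shapes.*

*(a) If $K\sim_AT$, then $\Omega_f(T)\le C\Omega_f(K)$. If also $T\subset K+A\Delta K$, then $\langle|f-f_K|\rangle_T\le C\Omega_f(K)$. In particular,*
$$|f_{K+v}-f_K|\le C\Omega_f(K)\qquad(v\in A\Delta K).\tag{1}$$

*(b) $\Omega_f(K+T)\le C(\Omega_f(K)+\Omega_f(T))$.*

*(c) If $X,Y$ are independent and uniformly distributed on $K,T$, then the density of $X+Y$ is at most $C/|K+T|$.*

*Proof.* (a) Normalize so that $B(0,1)\subset K\subset B(0,n)$. If $|v-v'|\le1$, then $K+v$ and $K+v'$ share a ball of radius $1/2$. Their means therefore differ by at most $C\Omega_f(K)$. Iterating gives
$$|f_{K+v}-f_K|\le C(1+|v|)\Omega_f(K).$$
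If $T\subset K+A\Delta K$, then $T$ is covered by $C$ translates $K+v$ with $|v|\le3nA$. Since $|T|\ge|K|/C$, the second assertion follows. The first follows from the second, because any translate of $T$ lies in $K'+A\Delta K$ whenever $K'$ is a translate of $K$ that meets it.

(b), (c) Diagonalize the two John ellipsoids simultaneously. After translations, there are then centred axis-parallel boxes $K'\supset K$ and $T'\supset T$ with $K'\sim_CK$ and $T'\sim_CT$. Let $V$ be the smallest axis-parallel box containing both, so that $V\sim_CK+T$.

Let $X',Y'$ be independent and uniform on $K',T'$. A one-dimensional computation shows that the density of $X'+Y'$ is at most $1/|V|$ everywhere and at least $2^{-n}/|V|$ on $V$. The densities of $X,Y$ are at most $C$ times those of $X',Y'$, so (c) follows.

Let $(X'',Y'')$ be an independent copy of $(X',Y')$. Changing one summand at a time gives, for every $v$,
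$$\mathbb E|f(v+X'+Y')-f(v+X''+Y'')|\le\Omega_f(K')+\Omega_f(T').$$
Thus $\Omega_f(V)\le4^n(\Omega_f(K')+\Omega_f(T'))$, and (b) follows from (a). ∎

The next lemma uses the familiar comparison of means with medians, in the spirit of John and Strömberg [8]; see also [5].

**Lemma 2.** *Let $\mathcal F$ be a family of shapes contained in a shape $V$, with $\|M_{\mathcal F}\|_{L^2\to L^2}\le B$. Suppose $\langle|f-f_T|\rangle_T\le b$ for all $T\in\mathcal F$. For a constant $c$, let $G(x)=\sup_{x\in T\in\mathcal F}|f_T-c|$, where $\sup\emptyset=0$. Then*
$$|\{G>t+2b\}|\le4B^2|\{x\in V:|f-c|>t\}|\qquad(t>0).$$
*Consequently $\langle G\rangle_V\le2b+4B^2\langle|f-c|\rangle_V$.*

*Proof.* Let $H=\{x\in V:|f-c|>t\}$. By Chebyshev's inequality, $|f-f_T|\le2b$ on at least half of $T$. If $|f_T-c|>t+2b$, that half lies in $H$, so $M_{\mathcal F}\chi_H\ge1/2$ on $T$. Apply the $L^2$ bound, and then integrate in $t$. ∎

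## 3. Decomposition into chains

An *$A$-chain* is a finite sequence of convex shapes $T_1,\dots,T_r$ with $T_i\preceq_AT_j$ for all $i<j$. For rectangles, the use of chains and Dilworth's theorem to obtain weak-type bounds is due to Stokolos [7]. Our relation $\preceq_A$ is not transitive, so we need a substitute for Dilworth's theorem. The division into blocks in its proof is a standard device for colouring ordered graphs.

**Lemma 3.** *Let $P$ be a finite linearly ordered set, and let $\to$ be a relation that holds only for pairs $x<y$. Suppose that every subset of $q+1$ elements contains a related pair, where $q\ge1$. Then $P$ splits into at most $4^{q-1}$ classes such that, for $x<y$ in one class, either $x\to y$ or $x\to z\to y$ for some $z\in P$.*

*Proof.* The case $q=1$ is trivial. Let $q\ge2$ and $W=4^{q-2}$. Call a pair $x<y$ *bad* if it satisfies neither conclusion. Call a subset of $P$ *$r$-colourable* if it splits into at most $r$ classes without bad pairs.

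Let $N(x)$ consist of the elements other than $x$ that are unrelated to $x$. It satisfies the hypothesis with $q-1$, so it is $W$-colourable by induction. If $x<y$ is bad, the whole interval $[x,y]$ lies in $N(x)\cup N(y)$. That interval is therefore $2W$-colourable.

Cut $P$ into consecutive intervals $I_1<I_2<\cdots$, each the longest $2W$-colourable initial segment of what remains. A bad pair cannot have $x\in I_i$ and $y\in I_j$ with $j\ge i+2$. Otherwise $[x,y]$ would contain $I_{i+1}$ together with the next element, contradicting maximality. Use one set of $2W$ colours on the odd intervals and another on the even intervals. ∎

**Lemma 4.** *If a convex basis $\mathcal S$ satisfies (F), there are $W,A'$ such that every finite subfamily of $\mathcal S$ splits into at most $W$ $A'$-chains. Moreover, $M_{\mathcal S}$ is of weak type $(1,1)$.*

*Proof.* We may assume $A\ge3$ in (F). We first bound the size of a family $T_1,\dots,T_r\in\mathcal S$ with $T_i\not\preceq_AT_j$ for all $i\ne j$.

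Write $E_a(K)$ for the shapes that (F) assigns to $K$. Colour each pair $i<j$ by a pair $(a,b)$ such that
$$T_i+T_j\sim_AE_a(T_i),\qquad T_i+T_j\sim_AE_b(T_j).$$
Given $s$, if $r$ is large enough, Ramsey's theorem gives a monochromatic subfamily of size $s$. Relabel it $T_1,\dots,T_s$. For $i<j\le s$,
$$T_i+T_j\sim_{A^2}T_i+T_s\sim_{A^2}T_1+T_s=:E.$$
On the unit sphere of the norm $w_E$, the functions $w_{T_i}$ are bounded by $A^4$ and are $A^4$-Lipschitz for that norm. Apply the pigeonhole principle to their values on a fine net. If $s$ is large in terms of $n$ and $A$, we find $i\neq j$ with
$$|w_{T_i}-w_{T_j}|\le\tfrac12A^{-4}w_E\le\tfrac12(w_{T_i}+w_{T_j}).$$
Then $T_i\sim_3T_j$, a contradiction. Hence $r\le q$ for some $q=q(n,A,m)$.

Next, suppose $|\Delta T|\le|\Delta T'|$ and $T'\preceq_AT$. We claim that $T\preceq_{A_1}T'$ for some $A_1=A_1(n,A)\ge A$. Normalize so that $B(0,1)\subset\Delta T\subset B(0,n)$. Then $\Delta T'$ lies in $B(0,nA)$ and has volume at least $|B(0,1)|$. Its width in every unit direction is therefore bounded below, which proves the claim.

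Order a finite subfamily of $\mathcal S$ by $|\Delta T|$, breaking ties arbitrarily. For $T<T'$, declare $T\to T'$ if $T\preceq_{A_1}T'$. By the two preceding paragraphs, Lemma 3 applies. It gives at most $W=4^{q-1}$ chains with $A'=A_1^2$.

Within a chain, select disjoint shapes greedily, starting from the last. Every member of the chain lies in $U+A'\Delta U$ for some selected $U$, and this set has measure at most $C|U|$. The usual Vitali argument gives the weak-type bound. ∎

## 4. Sufficiency in Theorems A and B

The main estimate controls all shapes that have approximately the same sum with $K$. These shapes may reach far outside $K$.

**Lemma 5.** *Let $\mathcal S$ be a product of $k\ge1$ convex bases satisfying (F). Let $\|f\|_{\mathcal S}\le1$ and $K\in\mathcal S$. Suppose that $\emptyset\ne\mathcal T\subset\mathcal S$ and that $K+T\sim_BK+T'$ for all $T,T'\in\mathcal T$. Then there is a constant $c$ such that*
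$$G(x)=\sup_{x\in T\in\mathcal T}|f_T-c|\quad\text{satisfies}\quad\langle G\rangle_K\le C.$$

*Proof.* Assume $0\in K$. Fix $T^0\in\mathcal T$, and put $V=2B\,\Delta(K+T^0)$ and $c=f_V$. Lemma 1(a),(b) gives $\langle|f-c|\rangle_V\le C$. By Lemma 4, $M_{\mathcal S}$ is bounded on $L^2$. So Lemma 2 shows that
$$G_0(x)=\sup\{|f_T-c|:x\in T\in\mathcal S,\ T\subset V\}$$
satisfies $\langle G_0\rangle_V\le C$.

With $c$ fixed, it suffices to treat finite subfamilies of $\mathcal T$. For each $i$, split the $i$th factors of such a subfamily into at most $W$ chains. This divides the subfamily into at most $W^k$ parts, and it suffices to treat one part $\mathcal T'$.

Let $P_i$ be the first member of the $i$th chain that occurs as an $i$th factor in $\mathcal T'$. Put $P=\prod P_i$, translated so that $0\in P$. Comparing factor by factor gives
$$P\preceq_{A'}T\quad(T\in\mathcal T'),\qquad K+P\sim_BK+T^0.$$

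Let $T\in\mathcal T'$, $x\in K\cap T$ and $y\in P$. Then
$$x+y\in T+y\subset\Delta K+\Delta T+\Delta P\subset V.$$
Also $y\in A'\Delta T$, so $|f_T-f_{T+y}|\le C$ by (1). Hence
$$\sup_{x\in T\in\mathcal T'}|f_T-c|\le C+G_0(x+y)\qquad(x\in K,\ y\in P).$$
Average over $x\in K$ and $y\in P$. By Lemma 1(c), the right side has mean at most $C+C|K+P|^{-1}\int_VG_0\le C$. ∎

Since $\||f|\|_{\mathcal S}\le2\|f\|_{\mathcal S}$, we may assume in both proofs below that $f\ge0$ and $\|f\|_{\mathcal S}\le1$. Let $F=M_{\mathcal S}f$ be finite a.e., and fix $K\in\mathcal S$.

**Sufficiency in Theorem A.** Put $\mathcal T_0=\{T\in\mathcal S:K\preceq_AT\}$ and $\mathcal T_j=\{T\in\mathcal S:K+T\sim_AE_j\}$, discarding empty families. These families are translation invariant, and $F=\max_jF_j$ with $F_j=M_{\mathcal T_j}f$.

For $x,x'\in K$, translating shapes by $x'-x$ and using (1) gives $F_0(x)\le F_0(x')+C$. Since $F_0$ is finite a.e., there is a constant $c_0$ with $|F_0-c_0|\le C$ on $K$.

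For $j\ge1$, Lemma 5 gives $|F_j-c_j|\le G_j$ with $\langle G_j\rangle_K\le C$. Therefore
$$\langle|F-\max_jc_j|\rangle_K\le C+\sum_{j\ge1}\langle G_j\rangle_K\le C.\qquad∎$$

**Sufficiency in Theorem B.** Take $A,m$ common to the hypotheses on all factors. First observe that, for $T\in\mathcal S$,
$$z\in K\cap T\ \text{ and }\ K_i\preceq_AT_i\text{ for some }i\quad\Longrightarrow\quad f_T\le L_KF(z)+C.\tag{2}$$
Indeed, for any $y\in K_i$, translate $T$ by $y-z_i$ in the $i$th factor and apply (1). If some factor is single-scale, (2) applies to every $T\ni z$, and we are done.

Now suppose every factor satisfies (F) and, say, $\mathcal S_1$ satisfies (J). The shapes with $K_i\not\preceq_AT_i$ for all $i$ fall into at most $m^k$ families. Within each family the sums $K+T$ are pairwise $\sim_{A^2}$.

Take one such family $\mathcal T$ and a member $T^0$. Choose $U_1\in\mathcal S_1$ with $U_1\sim_AK_1+T^0_1$, and put $U=U_1\times T^0_2\times\dots\times T^0_k$. Then $K_1\preceq_AU_1$ and $K+U\sim_{2A}K+T^0$.

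Apply Lemma 5 to $\mathcal T$ together with all translates of $U$, and call the resulting function $G_{\mathcal T}$. If $z\in K\cap T$ with $T\in\mathcal T$, choose a translate $U'$ of $U$ containing $z$. By (2),
$$f_T\le f_{U'}+2G_{\mathcal T}(z)\le L_KF(z)+C+2G_{\mathcal T}(z).$$
Thus $F\le L_KF+C+2\sum_{\mathcal T}G_{\mathcal T}$ on $K$, and $\langle F-L_KF\rangle_K\le C$. ∎

## 5. Test functions

For a convex shape $U$, a vector $\xi\neq0$ and an interval $I$,
$$\frac{|\{x\in U:\xi\cdot x\in I\}|}{|U|}\le\frac{n|I|}{w_U(\xi)}.\tag{3}$$
To see this, take $|\xi|=1$ and a section of $U$ perpendicular to $\xi$, of area $a$. The cones over this section with apexes at a maximum point and a minimum point of $\xi\cdot x$ on $\overline U$ have total volume $aw_U(\xi)/n\le|U|$.

Call $u$ a *logarithm* if $u=\log\max_i|\ell_i|$ for finitely many nonconstant affine functions $\ell_i$. Write $u[U]=\sup_Uu$ and $\beta=1+\log(4n)$. We use the classical estimate
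$$\langle|u-u[U]|\rangle_U\le\beta\qquad\text{for every convex shape }U.\tag{4}$$
To prove it, choose $\ell=\ell_i$ with $R=\sup_U|\ell|=e^{u[U]}$, so that $\log|\ell|\le u\le\log R$ on $U$. If $\ell(U)$ has length at most $R/2$, then $|\ell|\ge R/2$ on $U$. Otherwise (3) shows that $|\ell|<Re^{-t}$ on a fraction at most $4ne^{-t}$ of $U$. Integration in $t$ gives (4).

The next lemma superposes arbitrarily many logarithmic bumps, with a bound independent of their number.

**Lemma 6.** *Let $N\ge1$, let $u,v_1,\dots,v_r$ be logarithms, and let $a_1,\dots,a_r$ be real numbers with $|a_i-a_j|\ge2N$ for $i\ne j$. Put*
$$f=\sum_{j=1}^r\min\{(N-|u-a_j|)^+,\ (-v_j)^+\}.$$
*For a convex shape $U$, choose $j$ with $a_j$ nearest to $u[U]$, and put*
$$c_U=\min\{(N-|u[U]-a_j|)^+,\ (-v_j[U])^+\}.$$
*Then $f$ is continuous, $0\le f\le N$, and $\langle|f-c_U|\rangle_U\le3\beta$. In particular, $\|f\|_{\rm conv}\le6\beta$.*

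*Proof.* Each summand is continuous, and at each point at most one is nonzero. For $i\ne j$ we have $|u[U]-a_i|\ge N$, so the $i$th summand is at most $|u-u[U]|$. The $j$th summand differs from $c_U$ by at most $|u-u[U]|+|v_j-v_j[U]|$. Hence
$$|f-c_U|\le2|u-u[U]|+|v_j-v_j[U]|,$$
and (4) applies. ∎

To apply Lemma 6 to arbitrary convex shapes, we need a single direction that distinguishes many of them.

**Lemma 7.** *Given $r$ and $R>1$, there is $D=D(n,r,R)$ with the following property. Among any $D$ convex shapes, no two of which are $\sim_{2n}$, there are $E^1,\dots,E^{r+1}$ and a vector $\xi\ne0$ with*
$$w_{E^j}(\xi)\ge R\,w_{E^{j+1}}(\xi)\qquad(1\le j\le r).$$

*Proof.* By John's theorem for symmetric bodies, each shape $E$ has a quadratic form $q_E$ with $q_E\le w_E^2\le nq_E$. Our shapes give distinct forms. Let $P_1$ be the set of these forms.

A finite nonempty set $P$ of positive definite forms lies in the unit ball of the norm
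$$\|q\|_P=\sup_{\xi\ne0}\frac{|q(\xi)|}{\max_{p\in P}p(\xi)}$$
on the space of all quadratic forms. This space has dimension $d=n(n+1)/2$. Put $\varepsilon=1/(2nR^2)$. The unit ball is covered by at most $(1+4/\varepsilon)^d$ sets of diameter at most $\varepsilon$.

If $D$ is large, we can therefore choose $P_1\supset\dots\supset P_{r+1}$ such that $P_{j+1}$ has diameter at most $\varepsilon$ in $\|\cdot\|_{P_j}$, and $P_{r+1}$ has at least two elements. By the separation hypothesis, there are $q,q'\in P_{r+1}$ and $\xi\neq0$ with $q(\xi)\ge2q'(\xi)$.

Let $\mu_j=\max_{p\in P_j}p(\xi)$, attained by the form of a shape $E^j$. Then
$$\tfrac12\mu_{j+1}\le\mu_{j+1}-q'(\xi)\le\varepsilon\mu_j.$$
Hence $w_{E^{j+1}}(\xi)^2\le2n\varepsilon\,w_{E^j}(\xi)^2$, as required. ∎

## 6. Necessity in Theorems A and B

**Proposition 8.** *Let $\mathcal S$ be a product of $k\ge1$ convex bases. Suppose $\mathcal S_1$ fails (F) and no other factor is single-scale. For every $N\ge1$ there are $K\in\mathcal S$, sets $K_i^\pm\subset K_i$ with $|K_i^\pm|\ge3^{-n_i}|K_i|$, and a continuous compactly supported $f$ such that:*

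- *$0\le f\le N$ and $\|f\|_{\rm conv}\le8\beta$;*
- *$M_{\mathcal S}f\ge N-2-3\beta$ on $\prod K_i^-$;*
- *$M_{\mathcal S}f(z)\le3\beta$ whenever $z_i\in K_i^+$ for some $i$.*

*Proof.* Put $\delta=e^{-N}/12$, $r=\lceil1/\delta\rceil^k$ and $A=\max(2n_1,1/\delta)$.

*Choice of shapes.* Since (F) fails, for any $m$ a greedy selection gives $K_1\in\mathcal S_1$ and $m$ shapes $T\in\mathcal S_1$ with $K_1\not\preceq_AT$, such that no two of the sums $K_1+T$ are $\sim_A$. Each of these shapes has a vector $\eta$ with $w_{K_1}(\eta)=1$ and $w_T(\eta)\le\delta$.

Take $m$ large. By the pigeonhole principle, we can keep $D(n_1,r,e^{2N})$ shapes whose vectors are within $\delta$ of each other in the norm $w_{K_1}$. Apply Lemma 7 to their sums with $K_1$, and discard the last sum. We obtain shapes $T_1^1,\dots,T_1^r$, their vectors $\eta_1^1,\dots,\eta_1^r$, and $\xi\ne0$ such that the numbers
$$a_j=\log w_{K_1+T_1^j}(\xi)$$
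are $2N$-separated. Comparison with the discarded sum gives $e^{a_j}\ge e^{2N}w_{K_1}(\xi)$. Hence
$$w_{T_1^j}(\xi)\ge\tfrac12e^{a_j}.\tag{5}$$
Put $\eta_1=\eta_1^1$.

For $i\ge2$ the factor $\mathcal S_i$ is not single-scale. So we can choose $K_i,T_i\in\mathcal S_i$ and $\eta_i$ with $w_{K_i}(\eta_i)=1$ and $w_{T_i}(\eta_i)\le\delta$. Put $T_i^j=T_i$ and $\eta_i^j=\eta_i$ for all $j$.

Let $T^j=\prod_iT_i^j$ and $K=\prod_iK_i$, translated so that $0\in K$. For all $i,j$,
$$w_{T_i^j}(\eta_i^j)\le\delta,\qquad|(\eta_i^j-\eta_i)\cdot z_i|\le\delta\quad(z_i\in K_i).\tag{6}$$

*The function.* The image of $K_i$ under $z_i\mapsto\eta_i\cdot z_i$ is an interval $(\alpha_i,\alpha_i+1)$. Let $K_i^-$ and $K_i^+$ be the parts of $K_i$ over its lowest and highest thirds. Each contains a homothetic copy of $K_i$ with ratio $1/3$, which gives the measure bound.

Choose points $s^1,\dots,s^r$ of $\prod_i[\alpha_i,\alpha_i+1/3]$ that are $\delta$-dense there in the maximum norm. Let $f$ be the function of Lemma 6 with
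$$u(z)=\log|\xi\cdot z_1|,\qquad v_j(z)=\log\Big(4\max_i|\eta_i^j\cdot z_i-s_i^j|\Big).$$

*Upper bound.* If $z_i\in K_i^+$, then (6) gives $|\eta_i^j\cdot z_i-s_i^j|\ge1/3-\delta\ge1/4$ for all $j$. So $v_j(z)\ge0$ for all $j$. Every convex shape $U\ni z$ therefore has $c_U=0$ and $f_U\le3\beta$.

*Lower bound.* If $z\in\prod K_i^-$, choose $j$ with $|\eta_i\cdot z_i-s_i^j|\le\delta$ for all $i$. Let $U$ be a translate of $T^j$ containing $z$. By (6), $v_j[U]\le\log(12\delta)=-N$. By (5), and since $0,z_1\in K_1$,
$$\tfrac14e^{a_j}\le\tfrac12w_{T_1^j}(\xi)\le\sup_{y\in U}|\xi\cdot y_1|\le w_{K_1}(\xi)+w_{T_1^j}(\xi)=e^{a_j}.$$
Thus $|u[U]-a_j|<2$. If $N\ge2$, then $a_j$ is nearest to $u[U]$, so $c_U\ge N-2$ and $f_U\ge N-2-3\beta$. For $N<2$ the bound is trivial.

*Compact support.* Replace $f$ by $\min\{f,(R-\log|z|_\infty)^+\}$. By (4), the new function has $\|\cdot\|_{\rm conv}\le8\beta$. The upper bound persists because $f$ has decreased. For large $R$, the function is unchanged on all translates of the $T^j$ that meet $K$, so the lower bound persists too. ∎

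**Necessity in Theorem A.** For $k=1$, Proposition 8 gives functions $f_N$ and shapes $K^N$, for $N=1,2,\dots$, such that $M_{\mathcal S}f_N$ has mean oscillation at least $3^{-n}(N-2-6\beta)$ on $K^N$. This proves unboundedness.

To obtain a single function, enclose $K^N\cup\operatorname{supp}f_N$ in a ball $B_N$ of diameter $d_N\ge1$. Put $\rho_N=2^NnNd_N$. Translate the configurations so that $\operatorname{dist}(B_N,B_{N'})\ge\rho_N+\rho_{N'}$ for $N\neq N'$. Then $f=\sum_Nf_N$ is continuous.

Suppose a convex shape $U$ contains a point at distance at least $\rho_N$ from $B_N$. Either $U$ misses $B_N$, or it has width at least $\rho_N$ in some unit direction. In both cases $\langle f_N\rangle_U\le2^{-N}$, by (3).

Each point $x$ is at distance less than $\rho_N$ from $B_N$ for at most one $N$. So there is an index $N(x)$, equal to $N$ when $x\in B_N$, such that
$$0\le\langle f-f_{N(x)}\rangle_U\le1\qquad\text{for every convex shape }U\ni x.$$
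It follows that $\|f\|_{\rm conv}\le8\beta+2$ and $M_{\mathcal S}f(x)\le N(x)+1$. Also $|M_{\mathcal S}f-M_{\mathcal S}f_N|\le1$ on $K^N$, so $M_{\mathcal S}f\notin\mathrm{BMO}_{\mathcal S}$. ∎

**Necessity in Theorem B.** Assume that neither alternative holds. In particular, no factor is single-scale.

*Case 1: some factor fails (F).* Apply Proposition 8 and put $F=M_{\mathcal S}f$. Each $K_i^+$ has positive measure, so $L_KF\le3\beta$. Therefore $\|F\|_{\mathrm{BLO}_{\rm rec}}\ge3^{-n}(N-2-6\beta)$, while $\|f\|_{\mathcal S}\le8\beta$.

*Case 2: every factor satisfies (F) and fails (J).* Let $W,A'$ be as in Lemma 4 for all factors. Fix $N\ge1$, and let $D$ be large.

For each $i$, choose $K_i,T_i\in\mathcal S_i$, both containing $0$, such that no member of $\mathcal S_i$ is $\sim_D$ to $E_i=K_i+T_i$. After a linear change of variables in $\mathbb R^{n_i}$, we have $|\xi|\le w_{E_i}(\xi)\le n|\xi|$. Every $U\in\mathcal S_i$ is then of at least one of two kinds:

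- *long*: $w_U(\xi)>D$ for some unit vector $\xi$;
- *thin*: $w_U(\eta)<n/D$ for some unit vector $\eta$.

There are unit vectors $\eta_1,\dots,\eta_W\in\mathbb R^{n_i}$ such that every thin $U$ satisfies $\min_lw_U(\eta_l)\le nA'/D$. For finitely many thin shapes, split them into chains and take a thin direction of the last member of each chain. The general case follows from the finite intersection property in the compact space $(S^{n_i-1})^W$.

On $\mathbb R^{n_i}$ define
$$g_i(x)=\min\Big\{N,\ (N-\log|x|_\infty)^+,\ \min_l\,(N+\log|\eta_l\cdot x|)^+\Big\}.$$
Let $|x|<e^{-N}/2$ and $x\in U\in\mathcal S_i$. If $U$ is thin and $D\ge2nA'e^N$, then $g_i=0$ on $U$. If $U$ is long, then (3) gives $\langle g_i\rangle_U\le CNe^N/D$, since $g_i$ is supported in $\{|x|_\infty\le e^N\}$. So, for $D$ large enough,
$$M_{\mathcal S_i}g_i\le1\quad\text{on a neighbourhood of }0\in K_i.\tag{7}$$

On $E_i$, the supremum of $|x|_\infty$ is at most $n$, and the supremum of each $|\eta_l\cdot x|$ is at least $1/2$. Hence (4) gives $\langle N-g_i\rangle_{E_i}\le C$, with $C$ independent of $N$ and $D$.

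Put $f(z)=\min_ig_i(z_i)$, $F=M_{\mathcal S}f$, $K=\prod K_i$ and $T=\prod T_i$. The function $f$ is a function of $k(W+1)$ logarithms that is $1$-Lipschitz in each. So $\|f\|_{\rm conv}\le2k(W+1)\beta$ by (4). Since $F(z)\le\min_iM_{\mathcal S_i}g_i(z_i)$, (7) gives $L_KF\le1$.

Let $X,Y$ be independent and uniform on $K,T$. We have $F(x)\ge f_{T+x}$ and $N-g_i\ge0$. Lemma 1(c) therefore gives
$$\langle F\rangle_K\ge\mathbb Ef(X+Y)\ge N-\sum_i\mathbb E\,[N-g_i(X_i+Y_i)]\ge N-C.$$
Thus $\|F\|_{\mathrm{BLO}_{\rm rec}}\ge N-C$, and $N$ is arbitrary. ∎

## 7. Dilation-invariant bases and examples

**Proof of Corollary C.** If the eccentricity is bounded, then for some fixed $A$ any two members satisfy $K\preceq_AT$ or $T\preceq_AK$. This gives (J), and it gives (F) with $m=1$ and $E_1=K$.

Suppose the eccentricity is unbounded. Fix $K\in\mathcal S$ and constants $A,m$. For $T\in\mathcal S$, let $\lambda$ and $\Lambda$ be the minimum and maximum of $w_T/w_K$. The ratio $\Lambda/\lambda$ can be made arbitrarily large. For $0<t<1/(A\lambda)$ we have $K\not\preceq_AtT$, and
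$$\max_{\xi\ne0}\frac{w_{K+tT}(\xi)}{w_K(\xi)}=1+t\Lambda.$$
These values fill the interval $(1,1+\Lambda/(A\lambda))$. The sums that are $\sim_A$ to one fixed shape give values within a factor $A^2$ of each other. So $m$ shapes cannot suffice, and (F) fails.

A dilation-invariant basis is never single-scale. Theorems A and B now give the corollary. ∎

Without dilation invariance the conditions separate. Put $s_j=1/j!$, and let $\mathcal A$ consist of all translates of the axis-parallel rectangles of dimensions $s_j\times s_{j+1}$ and $s_{j+1}\times s_j$, for $j\geq 1$. Rectangles with different $j$ are nested after translation.

1. **Bounded on BMO but not into BLO.** The basis $\mathcal A$ satisfies (F) with $m=2$: use $K$ itself and the square of side $s_j$. It fails (J), because those squares are not uniformly comparable to members of $\mathcal A$.

2. **Bounded into BLO but not engulfing.** Add the squares of sides $s_j$ to $\mathcal A$. Now (F) and (J) hold. In an engulfing basis, two intersecting shapes of equal measure lie in a shape of comparable measure. This fails here for the two rectangles of index $j$ as $j\to\infty$.

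3. **Weak type $(1,1)$ but unbounded on BMO.** Add all axis-parallel squares to $\mathcal A$. The basis consists of the translates of three nested families, so its maximal operator is of weak type $(1,1)$. Condition (F) fails: take $K$ of dimensions $s_j\times s_{j+1}$ and squares with sides between $s_{j+1}$ and $s_j/A$.

## 8. Proof of Theorem D

We first show that every engulfing basis has a maximal operator of weak type $(1,1)$. Take a member $S$ and finitely many members $T$ that meet $S$ and satisfy $|T|\le|S|$.

Start with $R=S$. Whenever one of these $T$ is not contained in $\widetilde R$, replace $R$ by the shape $\overline T\supset\widetilde R\cup T$. At every stage $R\supset S$ and $|R|\le c_e|S|$. Each step absorbs a new $T$, so the process stops. All the $T$ then lie in $\widetilde R$, which has measure at most $c_dc_e|S|$.

The Vitali argument, selecting by decreasing measure, now gives the weak-type bound. Hence the maximal operator of the product $\mathcal S$ is bounded on $L^2$.

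Let $h=|f|$ and $b=2\|f\|_{\mathcal S}\ge\|h\|_{\mathcal S}$. Put $c=|f_{\widetilde S}|$, so that $c\le L_SF$ on $S$. Take $c_e$ common to all factors, and let $z\in S\cap T$ with $T\in\mathcal S$.

If $T\not\subset\widetilde S$, then $T_i\not\subset\widetilde S_i$ for some $i$. Replace $T_i$ by $\overline T_i\supset\widetilde S_i\cup T_i$ to obtain $T'\supset T$ with $|T'|\le c_e|T|$. The shape $T'$ contains the whole $i$th slice of $S$ through $z$, so
$$h_T\le h_{T'}+c_eb\le L_SF(z)+c_eb.$$

If $T\subset\widetilde S$, then $h_T\le c+G(z)$, where $G$ is the function of Lemma 2 for $h$ and the members of $\mathcal S$ inside $\widetilde S$.

Together these give $F\le L_SF+c_eb+G$ on $S$. Since $|h-c|\le|f-f_{\widetilde S}|$, Lemma 2 gives the distributional inequality. Integrating it against $pt^{p-1}dt$ and using $|\widetilde S|\le C|S|$ gives the $L^p$ bound. ∎

## 9. Proof of Theorem E

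Let $Q=(0,1)^2$, with coordinates $(x,y)$.

**Necessity.** Given a large $t$, put $N=\frac12\log\log t$, $\delta=e^{-N}/12$ and $r=\lceil1/\delta\rceil$. Choose $s_1,\dots,s_r\in[0,1/3]$ that are $\delta$-dense there. Let $f$ be the function of Lemma 6 with
$$u=\log|y|,\qquad v_j=\log(4|x-s_j|),\qquad a_j=2Nj.$$
On the right third of $Q$ every $v_j$ is nonnegative, so $M_\psi f\le3\beta$ there.

A point $(x,y)$ in the left third of $Q$ has $|x-s_j|\le\delta$ for some $j$. It lies in a rectangle $U=I\times(0,e^{a_j})$ with $|I|=\delta$, and for this rectangle $c_U=N$. For large $t$ we also have $\sigma(U)\le e^{2Nr}/\delta\le\exp(e^{2N})=t$. Thus $M_\psi f\ge(N-3\beta)/\psi(t)$ on the left third.

Since $\|f\|_{\mathcal R}\le6\beta$, boundedness into BMO forces $\psi(t)\ge c\log\log t$ for all large $t$.

**Sufficiency.** The hypothesis and $\psi\ge1$ give $\psi(2^j)\ge c\log(j+3)$ for all $j\ge0$. Assume $f\ge0$ and $\|f\|_{\mathcal R}\le1$. By translation and dilation invariance, it suffices to prove
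$$\langle M_\psi f\rangle_Q\le\mu+C,\qquad\text{where }\mu=\operatorname*{ess\,inf}_QM_\psi f.$$
Let $R=I\times J$ contain $(x,y)\in Q$. By symmetry we treat only $|I|\le|J|$.

If $|I|\ge1$, translate $R$ and use (1). This gives $f_R/\psi(\sigma(R))\le\mu+C$.

If $|J|<1$, then $R\subset(-1,2)^2$. Lemma 2 gives $f_R\le f_Q+G(x,y)\le\mu+G(x,y)$, where $G$ does not depend on $R$ and $\langle G\rangle_Q\le C$.

In the remaining case, $|I|<1$ and $2^j\le|J|<2^{j+1}$ for some $j\ge0$. Then $\sigma(R)\ge2^j$. Put
$$J_j=(0,2^j),\qquad E_j=(0,1)\times J_j,\qquad g_j(x)=\langle f(x,\cdot)\rangle_{J_j}.$$
The function $g_j$ has BMO norm at most $1$ on $\mathbb R$, and its mean on $(0,1)$ is $f_{E_j}$. By the John–Nirenberg inequality and Lemma 2, the function
$$G_j(x)=\sup_{x\in I'\subset(-1,2)}|\langle g_j\rangle_{I'}-f_{E_j}|,$$
with the supremum over open intervals, satisfies $|\{G_j>s\}|\le Ce^{-cs}$.

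Lemma 1(a) gives $f_R\le f_{I\times J_j}+C\le f_{E_j}+G_j(x)+C$. Since $E_j\supset Q$ and $\sigma(E_j)=2^j$, we have $f_{E_j}/\psi(2^j)\le\mu$. Therefore
$$\frac{f_R}{\psi(\sigma(R))}\le\mu+C+CH(x),\qquad H=\sup_{j\ge0}\frac{G_j}{\log(j+3)}.$$
Finally, $|\{H>s\}|\le C\sum_{j\ge0}(j+3)^{-cs}$, which decays exponentially for large $s$. So $\int_0^1H\le C$, and the three cases together give the claim. ∎
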